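\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Sharper congruences involving $g_n(x)$]{Sharper congruences involving $g_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}kx^k$}
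\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11A07, 11B65; Secondary 11B68, 11G55, 11S80}
\keywords{Sun polynomials, congruences, Bernoulli numbers, $p$-adic polylogarithms}

\begin{abstract}
Let $g_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}kx^k$ and let $p>5$ be a prime. Z.-W. Sun proved that $\sum_{k=1}^{p-1}g_k(-1)/k$ vanishes modulo $p^2$ and that $\sum_{k=1}^{p-1}g_k(-1)/k^2$ vanishes modulo $p$. We find the next term of both congruences. For instance,
\[
\sum_{k=1}^{p-1}\frac{g_k(-1)}k\equiv\frac{107}{60}p^2B_{p-3}-\frac{17}{240}p^2\leg p5\Big(B_{p-3}\Big(\frac15\Big)-B_{p-3}\Big(\frac25\Big)\Big)\pmod{p^3}.
\]
We also evaluate $\sum_{k=0}^{p-1}g_k(x)$ modulo $p^3$ for $x=-1,-3,-1/3$; the answers involve generalized Bernoulli numbers of conductors $20$, $39$ and $7$. All these results are extended to sums of any length $pn$, with moduli that grow with the $p$-adic order of $n$.
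\end{abstract}

\maketitle

\section{Introduction}

Write $H_n=\sum_{0<k\le n}1/k$ and $H_n^{(2)}=\sum_{0<k\le n}1/k^2$ for $n\in\N=\{0,1,2,\ldots\}$, and let $p>3$ be a prime. Wolstenholme's theorem says that $p^2\mid H_{p-1}$ and $p\mid H^{(2)}_{p-1}$. Glaisher identified the quotients:
\begin{equation}\label{Gl}
H_{p-1}\equiv-\frac13p^2B_{p-3}\pmod{p^3},\qquad H_{p-1}^{(2)}\equiv\frac23pB_{p-3}\pmod{p^2}.
\end{equation}
Here and below $B_m$, $B_m(x)$ and $E_m$ are the Bernoulli numbers, the Bernoulli polynomials and the Euler numbers.

The polynomials
\[
g_n(x)=\sum_{k=0}^n\binom nk^2\binom{2k}kx^k\qquad(n\in\N)
\]
were introduced by Z.-W. Sun \cite{S16}; their values $g_n=g_n(1)$ form one of the sporadic Ap\'ery-like sequences. Theorem 1.1 of \cite{S16} contains the Wolstenholme-type congruences
\begin{equation}\label{Sun1}
\sum_{k=1}^{p-1}\frac{g_k(-1)}k\equiv0\pmod{p^2},\qquad\sum_{k=1}^{p-1}\frac{g_k(-1)}{k^2}\equiv0\pmod p\qquad(p>5),
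\end{equation}
and it also gives
\begin{equation}\label{Sun2}
\sum_{k=0}^{p-1}g_k(x)\equiv\leg xp\pmod{p^2}\qquad\text{for }x=1,-1,-3.
\end{equation}
For $x=\pm1$ that theorem expresses the next term of \eqref{Sun2} through the sum $\sum_{k<p}g_k(x)H_k^{(2)}$, which is left unevaluated. Mao and Sun \cite{MS} settled the case $x=1$:
\begin{equation}\label{MaoSun}
\sum_{k=1}^{p-1}g_k\equiv\frac58p^2\leg p3B_{p-2}\Big(\frac13\Big)\pmod{p^3}.
\end{equation}
Sums of $g_k(x)$ with polynomial weights were treated by Guo, Mao and Pan \cite{GMP}. In \cite{S21} Sun proposed extending congruences for sums of length $p$ to length $pn$. He proved there that $g_{pn}(-1)-g_n(-1)\in p^3n^2\Z_p$ for $p>5$, and conjectured that $n^2$ can be replaced by $n^3$. To our knowledge, the next term has not been found for either congruence in \eqref{Sun1}, nor for \eqref{Sun2} with $x=-1,-3$.

In this paper we determine these terms, for every length $pn$. Put
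\[
V_p=\leg p5\Big(B_{p-3}\Big(\frac15\Big)-B_{p-3}\Big(\frac25\Big)\Big).
\]
For a fundamental discriminant $d\ne1$, let
\[
B_{m,d}=|d|^{m-1}\sum_{j=1}^{|d|}\leg djB_m\Big(\frac j{|d|}\Big)
\]
be the generalized Bernoulli number attached to the Kronecker symbol $(\frac d\cdot)$.

\begin{theorem}\label{T1}
Let $p>3$ be a prime.

{\rm(i)} If $p>5$, then
\begin{align}
\sum_{k=1}^{p-1}\frac{g_k(-1)}k&\equiv p^2\Big(\frac{107}{60}B_{p-3}-\frac{17}{240}V_p\Big)\pmod{p^3},\label{a1}\\
\sum_{k=1}^{p-1}\frac{g_k(-1)}{k^2}&\equiv p\Big(\frac1{30}V_p-\frac7{15}B_{p-3}\Big)\pmod{p^2}.\label{a2}
\end{align}

{\rm(ii)} Modulo $p^3$ we have
\begin{align*}
\sum_{k=0}^{p-1}g_k(-1)&\equiv\leg{-1}p+p^2\Big(\frac{25}8\leg5pB_{p-2,-20}-\frac52E_{p-3}\Big)&&(p\ne5),\\
\sum_{k=0}^{p-1}g_k(-3)&\equiv\leg p3+p^2\Big(\frac{169}{64}\leg{13}pB_{p-2,-39}-\frac58B_{p-2}\Big(\frac13\Big)\Big)&&(p\ne13),\\
\sum_{k=0}^{p-1}g_k\Big(-\frac13\Big)&\equiv\leg p3+p^2\Big(\frac{49}{16}\leg{21}pB_{p-2,-7}-\frac{55}{72}B_{p-2}\Big(\frac13\Big)\Big)&&(p\ne7).
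\end{align*}
\end{theorem}

The version for arbitrary lengths involves the companion polynomials
\[
\hat g_n(x)=\frac xng_n'(x)=\sum_{k=1}^n\binom nk\binom{n-1}{k-1}\binom{2k}kx^k
\]
and the following data, in which $d$ and $e$ are the discriminants of $\Q(\sqrt x)$ and $\Q(\sqrt{x(1-4x)})$.
\begin{equation}\label{tab}
\begin{array}{c|cccc}
x&d&e&\mu&\nu\\ \hline
-1&-4&-20&1/2&25/8\\
-3&-3&-39&5/16&169/64\\
-1/3&-3&-7&15/16&49/16
\end{array}
\end{equation}

\begin{theorem}\label{T2}
Let $p>3$ be a prime and let $n$ be any positive integer.

{\rm(i)} Suppose that $p>5$, and write $s_k=g_k(-1)$ and $\hat s_n=\hat g_n(-1)$. Then, modulo $p$,
\begin{align}
\frac1{(pn)^2}\bigg(\sum_{0<k<pn}\frac{s_k}k-\frac1p\sum_{0<k<n}\frac{s_k}k\bigg)&\equiv\frac{61s_n-84\hat s_n}{60}B_{p-3}-\frac{17}{240}s_{n-1}V_p,\label{b1}\\
\frac1{pn}\bigg(\sum_{0<k<pn}\frac{s_k}{k^2}-\frac1{p^2}\sum_{0<k<n}\frac{s_k}{k^2}\bigg)&\equiv\frac{21\hat s_n-14s_n}{60}B_{p-3}+\frac1{30}s_{n-1}V_p,\label{b2}\\
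\frac{s_{pn}-s_n}{(pn)^3}&\equiv\frac{6s_n-14\hat s_n}{15}B_{p-3}-\frac1{30}s_{n-1}V_p.\label{b3}
\end{align}

{\rm(ii)} For $x\in\{1,-1,-3,-1/3\}$, the number
\[
G(x)=\frac1{(pn)^2}\bigg(\sum_{k=0}^{pn-1}g_k(x)-\leg xp\sum_{k=0}^{n-1}g_k(x)\bigg)
\]
is a $p$-adic integer. We have $G(1)\equiv\frac58(\frac p3)B_{p-2}(\frac13)g_{n-1}\pmod p$. If $x$ is in \eqref{tab} and $p\nmid e$, then
\begin{equation}\label{b4}
G(x)\equiv\mu\big(4\hat g_n(x)-3g_n(x)\big)B_{p-2,d}+\nu\leg{1-4x}pg_{n-1}(x)B_{p-2,e}\pmod p.
\end{equation}
\end{theorem}

\begin{remark}
Congruences \eqref{a1} and \eqref{a2} refine \eqref{Sun1} in the way that \eqref{Gl} refines Wolstenholme's theorem. For $p=11$, the sum in \eqref{a1} is $-11^2\cdot882061/2520$, while $B_8\equiv4$ and $V_{11}\equiv9\pmod{11}$; both sides are $7\cdot11^2$ modulo $11^3$. The divisibility conjectured in \cite[Conjecture 5.6]{S21} is contained in \eqref{b3}. The value $x=-1/3$ does not occur in \cite{S16}. It completes the list of rational $x\ne0,1$ for which $(1+\sqrt x)/(1-\sqrt x)$ is a root of unity.
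\end{remark}

In Section 2 we prove an exact $p$-adic relation, which reduces Theorem \ref{T2} to a few constants independent of $n$. Section 3 deals with special values of $p$-adic polylogarithms, and Section 4 uses them to evaluate the constants. The two theorems are proved in Section 5. Throughout, $p>3$ is a prime, $B$ stands for $B_{p-3}$, and all congruences are $p$-adic.

\section{Relations between sums of lengths $pn$ and $n$}

Set
\[
c_k=\binom{2k}k,\qquad b_k(n)=\binom nk^2c_k,\qquad T_k(n)=\sum_{j=0}^k(2n-3j)b_j(n),\qquad T_{-1}(n)=0.
\]
We regard $b_k(n)$ and $T_k(n)$ as polynomials in $n$. Note that
\begin{equation}\label{rec}
(k+1)^3b_{k+1}(n)=(4k+2)(n-k)^2b_k(n),\qquad(n-k)^2b_k(n)=n^2b_k(n-1).
\end{equation}

\begin{lemma}\label{L21}
We have $T_k(m)=0$ and $T_k'(m)=2$ for $m=0,\ldots,k$. For every positive integer $n$,
\begin{align}
\sum_{l=0}^{n-1}g_l(x)&=\sum_{k=0}^{n-1}\frac{T_k(n)}{4k+2}x^k,\label{i0}\\
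\sum_{l=1}^n\frac{g_l(x)}l&=H_n+\sum_{k=1}^n\Big(\frac{b_k(n)}{2k}+\frac{T_{k-1}(n)}{2k^2}\Big)x^k,\label{i1}\\
\sum_{l=1}^n\frac{g_l(x)}{l^2}&=H_n^{(2)}+\sum_{k=1}^n\frac{T_{k-1}(n)}{k^3}x^k.\label{i2}
\end{align}
\end{lemma}

\begin{proof}
Induction on $k$, using \eqref{rec} and $(2n-3k)n^2+k^3=(2n+k)(n-k)^2$, gives
\begin{equation}\label{WZ}
T_k(n)-T_k(n-1)=(4k+2)b_k(n-1)=(k+1)^3b_{k+1}(n)/n^2.
\end{equation}
This polynomial has double zeros at $n=1,\ldots,k$. Since $T_k(0)=0$ and $T_k'(0)=2$, the first assertion follows. The three identities follow by induction on $n$ from \eqref{WZ} and $b_k(n)-b_k(n-1)=k(2n-k)b_k(n)/n^2$.
\end{proof}

\begin{remark}
Identities \eqref{WZ} and \eqref{i0} are essentially due to Mao and Sun \cite[Section 3]{MS}.
\end{remark}

For Morita's $p$-adic gamma function one has
\begin{equation}\label{Gam}
\log\Gamma_p(z)=\lambda_0z-\sum_{m\ge1}\frac{\lambda_m}{2m(2m+1)}z^{2m+1}\quad(z\in p\Z_p),\qquad p\lambda_m\in\Z_p;
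\end{equation}
see \cite[Chapter 7, \S1]{Ro}. Differentiate once and twice, and use the functional equation of $\Gamma_p$. For $p\mid N$ this shows that the sums of $1/k$ and $1/k^2$ over $0<k<N$, $p\nmid k$, are $-\sum_{m\ge1}\lambda_mN^{2m}/(2m)$ and $\sum_{m\ge1}\lambda_mN^{2m-1}$. Hence $\lambda_1\equiv\frac23B\pmod p$ by \eqref{Gl}, and
\begin{equation}\label{harm}
\sum_{\substack{0<k<N\\p\nmid k}}\frac1k\equiv-\frac13N^2B\pmod{pN^2},\qquad\sum_{\substack{0<k<N\\p\nmid k}}\frac1{k^2}\equiv\frac23NB\pmod{pN}.
\end{equation}

Let $\cA$ be the ring of those $F\in\Z_p[[n,a]]$ whose homogeneous components satisfy $\ord_pF_m\ge\epsilon m-C$ for some $\epsilon>0$ and some $C$. Its elements are functions on $\Z_p^2$, and it is stable under $a\mapsto a+1$. Let $I$ be the ideal $(n,a)$ of $\cA$. For $0<i<p$ define
\[
S_i(n,a)=\frac1{(pa+i)^2}\prod_{0<j<i}\Big(1-\frac{pn}{pa+j}\Big)^2\prod_{0<j\le i}\frac{4pa+4j-2}{pa+j}.
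\]
This is a power series over $\Z_p$ in $pn$ and $pa$, with constant term $c_i/i^2$.

\begin{lemma}\label{L22}
There is a series $\gamma\in1-\frac23p^3Ba(n^2-na+a^2)+p^4aI^2$ such that, for $a\in\N$, $n\in\Z_p$ and $0<i<p$,
\[
b_{pa}(pn)=b_a(n)\gamma(n,a),\qquad b_{pa+i}(pn)=p^2(n-a)^2b_a(n)\gamma(n,a)S_i(n,a),\qquad c_{pa}=c_a\gamma(0,a).
\]
\end{lemma}

\begin{proof}
Take $\gamma=\Gamma_p(pn)^2\Gamma_p(2pa)/(\Gamma_p(pa)^4\Gamma_p(pn-pa)^2)$. The identities are immediate for integers $n>a$, and they extend by continuity. By \eqref{Gam},
\[
\log\gamma=-\sum_{m\ge1}\frac{\lambda_mp^q}{q(q-1)}\big(2n^q-2(n-a)^q+(2^q-4)a^q\big),\qquad q=2m+1.
\]
The first term is $-\lambda_1p^3a(n^2-na+a^2)$. All later terms lie in $p^4aI^2$; for $p=q=5$ we use that the polynomial in parentheses is divisible by $5$. Now exponentiate.
\end{proof}

\begin{theorem}\label{key}
There is a series $\theta\in\frac23p^4B(n-2a)+p^5I$ such that
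\begin{equation}\label{exact}
T_{pa-1}(pn)-pT_{a-1}(n)=a^3b_a(n)\theta(n,a)\qquad\text{for all }a\in\N\text{ and }n\in\Z_p.
\end{equation}
\end{theorem}

\begin{proof}
We use a $p$-adic form of polynomial reduction (cf.\ \cite{HMZ}). By Lemma \ref{L22}, the left side of \eqref{exact} is $\sum_{j<a}b_j(n)R(n,j)$, where
\[
R=p(2n-3a)(\gamma-1)+p^2(n-a)^2\gamma\sum_{i=1}^{p-1}(2pn-3pa-3i)S_i\in\cA.
\]
Put $\nabla\theta=(n-a)^2(4a+2)\theta(n,a+1)-a^3\theta(n,a)$. The polynomial $\nabla(n^ia^j)$ has total degree $i+j+3$, and its leading term with respect to $a$ is $3n^ia^{j+3}$. So every polynomial of degree $m$ over $\Z_p$ can be written over $\Z_p$ as
\begin{equation}\label{div}
\nabla\theta+\phi_0(n)+\phi_1(n)(2n-3a)+\phi_2(n)(n-a)^2
\end{equation}
with $\deg\theta\le m-3$ and $\deg\phi_i\le m$. Applying this to each homogeneous component, we write $R$ in the form \eqref{div} with $\theta,\phi_i\in\cA$. The components of $R$ of degree at least $5$ are divisible by $p^5$, hence so are the components of $\theta$ of degree at least $2$. By \eqref{rec} the term $\nabla\theta$ telescopes, and
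\begin{equation}\label{rem}
T_{pa-1}(pn)-pT_{a-1}(n)-a^3b_a(n)\theta(n,a)=\phi_1(n)T_{a-1}(n)+\sum_{j<a}b_j(n)\big(\phi_0(n)+\phi_2(n)(n-j)^2\big).
\end{equation}

We claim that every $\phi_i$ is zero. Let $m\ge1$ be an integer and take $a=m+1$. By Lemma \ref{L21}, the left side of \eqref{rem} has a double zero at $n=m$. In particular
\[
\phi_0(m)g_m+m^2\phi_2(m)g_{m-1}=0.
\]
If $\phi_0\ne0$, then $g_m/g_{m-1}$ has a finite or infinite limit as $m\to0$ in $\Z_p$. However, Lucas' theorem gives $g_{pl+r}\equiv g_lg_r\pmod p$ for $0\le r<p$, and $g_{p-1}\equiv\pm1\pmod p$ by \cite[Lemma 3.2]{S16}. Thus $g_m/g_{m-1}$ is congruent to $g_1/g_0=3$ for $m=p^{2s}$, and to $g_2/g_1=5$ for $m=2p^{2s}$. This contradiction shows that $\phi_0=0$, and then $\phi_2=0$. Differentiating \eqref{rem} at $n=m$ now gives $2\phi_1(m)=0$ for all $m\ge1$. So $R=\nabla\theta$, and \eqref{exact} holds.

Finally, reduce $R=\nabla\theta$ modulo $(n-a)^2$ to get $a^3\theta\equiv p(3a-2n)(\gamma-1)$. The terms of degree $3$ show that $\theta(0,0)=0$. Since $(2n-3a)a(n^2-na+a^2)\equiv a^3(n-2a)$ modulo $(n-a)^2$, the terms of degree $4$ show that the linear part of $\theta$ is $\lambda_1p^4(n-2a)$.
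\end{proof}

\begin{corollary}\label{cor}
{\rm(i)} Let $n\ge1$ be an integer and let $k=pa+r$ with $a\in\N$ and $0\le r<p$. Then
\begin{equation}\label{block}
\frac{T_k(pn)-pT_a(n)}{(pn)^2(2k+1)}\equiv b_a(n-1)\sum_{r<i<p}\frac{3c_i}{(2r+1)i}\pmod p,
\end{equation}
and both sides are $p$-adic integers.

{\rm(ii)} There is a series $\kappa(a)\in\frac49B+p\cA$ such that
\[
\sum_{0<j<pa}\frac{c_j}j-\frac1p\sum_{0<j<a}\frac{c_j}j=p^2a^2c_a\kappa(a)\qquad(a\in\N).
\]
\end{corollary}

\begin{proof}
Use \eqref{exact} with $a+1$ in place of $a$, and remove the terms with $k<j<p(a+1)$. This gives
\[
T_k(pn)-pT_a(n)=n^2b_a(n-1)\Big((4a+2)\theta(n,a+1)-p^2\gamma\sum_{r<i<p}(2pn-3pa-3i)S_i\Big).
\]
Each $S_i$ here contains the factor $4pa+4r+2=2(2k+1)$. Also $p^4\mid\theta$, and $2k+1$ is either a unit or $p(2a+1)$. This proves (i). For (ii), compare the coefficients of $n^2$ in \eqref{exact} and put $\kappa(a)=-\theta(0,a)/(3p^4a)$.
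\end{proof}

\section{Some values of $p$-adic polylogarithms}

We use Coleman's integration theory on the projective line \cite{C}; see \cite[Section 2]{BJ} for a summary. Coleman functions form a ring that is stable under integration and under pull-back by overconvergent maps, such as lifts of Frobenius. A Coleman function with zero differential is constant, and one that vanishes on a nonempty open set vanishes identically.

Let $\cO$ be the ring of integers of the maximal unramified extension of $\Q_p$, and let $\Li_r$ be Coleman's polylogarithm. The function $l_r(z)=\Li_r(z)-p^{-r}\Li_r(z^p)$ is rigid analytic on $\{|z|\le1,\ |1-z|=1\}$, with expansion $\sum_{p\nmid k}z^k/k^r$ at $0$. Therefore, on this set,
\begin{gather}
l_r(z)=\sum_{j=1}^{p-1}\frac{z^j}{j^r}\sum_{m\ge0}\binom{-r}m\Big(\frac pj\Big)^mP_m\Big(\frac1{1-z^p}\Big),\label{lr}\\
l_r(z)-\sum_{\substack{0<k<pa\\p\nmid k}}\frac{z^k}{k^r}=z^{pa}\sum_{m\ge0}\binom{-r}m(pa)^ml_{r+m}(z),\label{tail}
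\end{gather}
where $P_m$ is the integer polynomial of degree $m+1$ with $\sum_{a\ge0}a^my^a=P_m(1/(1-y))$.

Since $p>3$, we have $p^m/m!\in p^{\min(m,3)}\Z_p$. This has two consequences.
\begin{enumerate}
\item[(A)] If $z,1-z\in\cO^\times$ and $1\le r\le3$, then $\Li_r(z)\in p^r\cO$ (cf.\ \cite{Be}). For roots of unity this follows from the integrality of $l_r$, and in general from Taylor's formula.
\item[(B)] Let $\Phi$ be analytic on the residue disc of $z\in\cO$, with $\Phi'(z)\in p^2\cO$, $\Phi''(z)\in p\cO$ and $\Phi^{(m)}(z)\in\cO$ for $m\ge3$. Then $\Phi$ is constant modulo $p^3$ on $z+p\cO$.
\end{enumerate}

For a fundamental discriminant $d\neq1$ and a primitive $|d|$th root of unity $\zeta$, define $L_r(d)$ by
\[
\sum_{j\bmod d}\leg dj\Li_r(\zeta^j)=L_r(d)\sum_{j\bmod d}\leg dj\zeta^j.
\]
Let $p\nmid d$, and let $r=2$ if $d<0$ and $r=3$ if $d>0$. Coleman \cite{C} proved that $(1-(\frac dp)p^{-r})L_r(d)$ is the Kubota--Leopoldt value $L_p(r,(\frac d\cdot)\omega^{1-r})$, where $\omega$ is the Teichm\"uller character. By Kummer's congruence this value is $-B_{p-r,d}/(p-r)$ modulo $p$. So
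\begin{equation}\label{LB}
p^{-r}L_r(d)\equiv-\frac1r\leg dpB_{p-r,d}\pmod p.
\end{equation}

Put
\[
D(z)=\Li_2(z)+\tfrac12\log z\log(1-z),\qquad\cL(z)=\Li_3(z)-\log z\,\Li_2(z)-\tfrac13\log^2z\log(1-z).
\]
Then
\begin{equation}\label{dL}
dD=\tfrac12\big(\log z\,d\log(1-z)-\log(1-z)\,d\log z\big),\qquad d\cL=-\tfrac23\log z\,dD.
\end{equation}
These functions satisfy the classical functional equations without lower-order terms \cite{C,Wo}. Thus $D$ satisfies the five-term relation, and
\begin{gather*}
D(1/z)=D(1-z)=-D(z),\qquad D(z^2)=2D(z)+2D(-z),\\
D(z)-D(-z)=D\Big(\frac{1+z}{1-z}\Big)-D\Big(-\frac{1+z}{1-z}\Big),\\
\cL(1/z)=\cL(z),\qquad\cL(z^2)=4\cL(z)+4\cL(-z),\qquad\cL(z)+\cL(1-z)+\cL(1-1/z)=\cL(1).
\end{gather*}
Kummer's equation takes the form
\begin{equation}\label{Kum}
\cL(XY)+\cL\Big(\frac XY\Big)+\cL\Big(\frac{X(1-Y)^2}{Y(1-X)^2}\Big)=2\cL(X)+2\cL(Y)+2\sum_{i,j=\pm1}\cL\Big(\frac{1-Y^i}{1-X^j}\Big)-2\cL(1).
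\end{equation}

\begin{lemma}\label{L31}
Let $p>5$ and let $\alpha,\beta$ be the roots of $X^2-X-1$, in either order. Put $\Lambda=\frac{125}{24}L_3(5)$. Then $p^{-3}\Lambda\equiv-V_p/36\pmod p$, and
\[
D(\alpha)=0,\qquad\cL(\beta)-\cL(\alpha)=\frac\Lambda{\beta-\alpha},\qquad\cL(\beta^3)-\cL(\alpha^3)=\frac34\cdot\frac\Lambda{\beta-\alpha}.
\]
\end{lemma}

\begin{proof}
The congruence is a case of \eqref{LB}. From $-\alpha=1/(1-\alpha)$ and $\alpha^2=1+\alpha$ we get $D(-\alpha)=D(\alpha)$ and $D(\alpha^2)=-D(\alpha)$. The duplication formula then gives $5D(\alpha)=0$.

Choose a fifth root of unity $\zeta$ with $\alpha=-\zeta-\zeta^{-1}$. Then $\beta-\alpha=\sum_j(\frac5j)\zeta^j$. For $z\in\Q(\zeta)$ put $\{z\}=\sum_{j=1}^4(\frac5j)\cL(z_j)$, where $z_j$ is the image of $z$ under $\zeta\mapsto\zeta^j$. This symbol satisfies the functional equations of $\cL$, with $\{1\}=0$, and $\{z_j\}=(\frac5j)\{z\}$. Let $A=\{\zeta\}=(\beta-\alpha)L_3(5)$. The duplication and three-term relations give $\{-\zeta\}=-\frac54A$ and $\{1+\zeta\}=\frac58A$.

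Take $(X,Y)=(\beta,-\zeta^3)$ in \eqref{Kum}. Here $1-X=\alpha$, $1-X^{-1}=\alpha^2$, $1-Y^{\pm1}=-\alpha\zeta^{\mp1}$ and $XY^{\pm1}=1+\zeta^{\pm1}$. We obtain
\[
2\{1+\zeta\}+\{\alpha\}=2\{\beta\}+2\{-\zeta^3\}+4\{-\zeta\}+4\{1+\zeta^2\}.
\]
This reads $\frac54A-\{\beta\}=2\{\beta\}-5A$, so $2(\cL(\beta)-\cL(\alpha))=\{\beta\}=\frac{25}{12}A$.

Next take $(X,Y)=(\beta,\alpha^2)$. Since $\{\alpha^2\}=\{\beta^2\}=\{-1\}=0$ and $\{-\beta^3\}=-\{\beta^3\}$, we get $\{\beta\}+2\{\beta^3\}=4\{\beta\}-2\{\beta^3\}$. Hence $\{\beta^3\}=\frac34\{\beta\}$.
\end{proof}

Write $\chi_r(z)=\frac12(\Li_r(z)-\Li_r(-z))$ and $\chi_r^*(z)=\frac12(l_r(z)-l_r(-z))$. For a variable $w$ put
\begin{equation}\label{uw}
u=\frac w{1+w^2},\qquad\delta=\frac{1-w^2}{1+w^2},\qquad\cN=\frac23\chi_2(w^3)-2\chi_2(w).
\end{equation}
Then $\delta^2=1-4u^2$, $du/u=\delta\,dw/w$ and $\chi_1(u)=\chi_1(w)-\chi_1(w^3)$. In particular $d\cN=-2\chi_1(u)\,dw/w$.

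\begin{lemma}\label{L32}
Let $x$ be in \eqref{tab} and suppose that $u^2=x$. Then
\[
\chi_1(u)=0,\qquad\chi_2(u)=2\mu uL_2(d),\qquad\frac\delta u\cN=-\frac43\nu L_2(e).
\]
\end{lemma}

\begin{proof}
The number $v=(1+u)/(1-u)$ satisfies $v^{12}=1$. Hence $\chi_1(u)=\frac12\log v=0$, and $2\chi_2(u)=D(u)-D(-u)=D(v)-D(-v)$. For $x=-1$ the second formula is the definition of $L_2(-4)$. For $x=-3$ we have $v=(u-1)/2$, so $D(v)=\frac u2L_2(-3)$ and $D(-v)=-\frac32D(v)$. The case $x=-1/3$ follows by replacing $u$ with $1/u$.

For the third formula, consider $\xi=3[w]-3[-w]-[w^3]+[-w^3]$, for which $D(\xi)=-3\cN$. The field $F=\Q(w)=\Q(u,\delta)$ is biquadratic, with automorphisms $w\mapsto\pm w^{\pm1}$. The automorphism $w\mapsto-1/w$ has fixed field $k=\Q(\sqrt e)$. The map $[z]\mapsto z\otimes(1-z)$ sends $4\xi$ to $-12(w\otimes v)=0$, so $4\xi$ lies in the Bloch group $B(F)$.

Let $D_\infty$ be the Bloch--Wigner function, and let $L_e=\sum_{j\ge1}(\frac ej)j^{-2}\in\mathbb R$. We use three known facts.
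\begin{itemize}
\item There is a homomorphism from $B(F)$ to $K_3(F)$ modulo torsion under which, at each complex embedding, Beilinson's regulator becomes $iD_\infty$ up to a fixed sign \cite[Section 3]{Bu}.
\item Lichtenbaum's formula $\zeta_k'(-1)=-|K_2(\cO_k)|R_2(k)/12$ holds \cite[Section 2.1]{Bu}. Equivalently, the regulator maps $K_3(k)$ onto the integer multiples of $i|e|^{3/2}L_e/(2|K_2(\cO_k)|)$.
\item For our three fields $|K_2(\cO_k)|\le6$; see \cite{Br,BG}.
\end{itemize}
The transfer of $4\xi$ to $K_3(k)$ has regulator $\pm8iD_\infty(\xi)$. Therefore
\[
q:=\frac{D_\infty(\xi)}{|e|^{3/2}L_e}\in\frac1{16|K_2(\cO_k)|}\Z.
\]
Embed $F$ in $\mathbb C$ by $w=i\rho$ with $0<\rho<1$. Then $D_\infty(\xi)=6D_\infty(i\rho)+2D_\infty(i\rho^3)$, where
\[
D_\infty(iy)=\sum_{j\ge0}\frac{(-1)^jy^{2j+1}}{(2j+1)^2}-\log y\arctan y.
\]
The decimals in the following table have errors below $10^{-4}$.
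\[
\begin{array}{c|ccccc}
x&\rho&D_\infty(i\rho)&D_\infty(i\rho^3)&L_e&m\\ \hline
-1&(\sqrt5-1)/2&0.8612&0.5693&1.1280&16\\
-3&(\sqrt{13}-1)/\sqrt{12}&0.8961&0.7612&1.3597&48\\
-1/3&(\sqrt7-\sqrt3)/2&0.7827&0.3187&1.1519&4
\end{array}
\]
In each row $|q-1/m|<10^{-3}$. As $48|K_2(\cO_k)|(q-1/m)$ is an integer, $q=1/m$ exactly.

Let $\zeta=\exp(2\pi i/|e|)$. We have shown that $D_\infty$ vanishes on
\[
\xi-\frac{|e|}m\sum_{j\bmod e}\leg ej[\zeta^j].
\]
Under Galois conjugation, the values of $D_\infty$ on both terms change by the quadratic character of $k$. So $D_\infty$ vanishes on this element at every embedding. By the theorems of Borel and Suslin (see \cite{Sus,Z}), the element is zero in $B(F(\zeta))\otimes\Q$. It is therefore killed by Coleman's $D$ under every $p$-adic embedding. Thus $-3\cN=\frac{|e|}m\sqrt e\,L_2(e)$, where $\sqrt e$ is the Gauss sum. The rational number $\delta\sqrt e/u$ equals $10$, $13$ and $7$ in the three cases, and the third formula follows.
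\end{proof}

\begin{remark}
The complex counterpart of the formula for $\cL(\beta)-\cL(\alpha)$ appears in Zagier \cite{Z}. Related complex dilogarithm evaluations occur in the work of Ray \cite{Ra} and of Boyd and Rodriguez-Villegas \cite{BR} on Mahler measures. The use of Lichtenbaum's formula to turn a numerical value into an exact one comes from \cite{Bu}. Lemma \ref{L32} is needed only for part (ii) of our theorems.
\end{remark}

\begin{lemma}\label{L33}
Let $a$ be a positive integer.

{\rm(i)} If $p>5$, then $l_2(-1)=0$, $\ 2l_3(-1)\equiv\sum_{j=1}^{p-1}(-1)^j/j^3\equiv-B/2\pmod p$, and
\[
\sum_{0<k<pa,\ p\nmid k}\frac{(-1)^k}{k^2}\equiv-\frac12(-1)^apaB\pmod{p^2a}.
\]

{\rm(ii)} Let $x$ be in \eqref{tab} and put $\ve=(\frac xp)$. Then
\[
\Xi_a:=\sum_{k=0}^{pa-1}\frac{x^k}{2k+1}-\frac\ve p\sum_{k=0}^{a-1}\frac{x^k}{2k+1}\equiv2\mu pax^aB_{p-2,d}\pmod{p^2a}.
\]
For $x=1$ we have $\Xi_a\equiv0\pmod{p^2a}$.
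\end{lemma}

\begin{proof}
(i) We have $\Li_2(-1)=D(-1)=0$. The value of $l_3(-1)$ follows from \eqref{lr} and the known congruence $\sum_{0<j<p/2}j^{-3}\equiv-2B\pmod p$ (see \cite{Su}). Now apply \eqref{tail}.

(ii) The case $x=1$ follows from \eqref{harm} with $N=pa$ and $N=2pa$. Otherwise let $u^2=x$, so that $u^p\equiv\ve u\pmod p$. We have
\[
u\Xi_a=\sum_{\substack{0<j<2pa\\(j,2p)=1}}\frac{u^j}j+\frac1p\int_{\ve u}^{u^p}(1-z^{2a})\,d\chi_1(z).
\]
Apply \eqref{tail} to the sum and integrate by parts. Since $\chi_1(\pm u)=0$, the terms involving $\chi_1$ cancel, and
\[
u\Xi_a=-x^{pa}\sum_{m\ge1}(-2pa)^m\chi_{m+1}^*(u)+\frac{2a}p\int_{\ve u}^{u^p}z^{2a}\,d\chi_2(z).
\]
The function $(z^{2a}-x^a)\chi_1(z)/z$ has a double zero at $\ve u$. So, by (B), the last integral is $x^a(\chi_2(u^p)-\ve\chi_2(u))$ modulo $p^3$. By (A), $\chi_2^*(u)\equiv-p^{-2}\chi_2(u^p)\pmod p$. Hence $u\Xi_a\equiv-2\ve ax^a\chi_2(u)/p\pmod{p^2a}$. Lemma \ref{L32} and \eqref{LB} finish the proof.
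\end{proof}

\section{Congruences involving central binomial coefficients}

Define polynomials over $\Z_p$ by
\[
C_s(t)=\sum_{k=1}^{p-1}\frac{c_k}{k^s}t^k,\qquad M(t)=\sum_{0<r\le i<p}\frac{c_it^r}{ir^2},\qquad K(t)=\sum_{0\le r<i<p}\frac{c_it^r}{i(2r+1)}.
\]
Mattarei and Tauraso \cite{MT} studied $C_1$ and $C_2$ by means of finite polylogarithms. We need Tauraso's congruence \cite{T}
\begin{equation}\label{Tau}
C_2(-1)\equiv-\frac4{15}pB\pmod{p^2}\qquad(p>5).
\end{equation}
Also put
\[
J=\sum_{k=1}^{p-1}\frac{(-1)^kc_kH_{k-1}}{k^2},\qquad U=\gamma-1+p^2(n-a)^2\gamma\sum_{i=1}^{p-1}(-1)^iS_i\in\cA.
\]

\begin{theorem}\label{T4}
{\rm(i)} If $p>5$, then modulo $p$
\[
C_3(-1)\equiv\frac23B-\frac1{18}V_p,\qquad M(-1)\equiv\frac{17}{18}B-\frac{11}{216}V_p,\qquad J\equiv-\frac15B+\frac1{60}V_p.
\]

{\rm(ii)} If $p>5$, there is a series $\psi(a)\in\frac2{15}p^3B+p^4\cA$ with
\[
U(0,a)=-a^2\big((4a+2)\psi(a+1)+a\psi(a)\big).
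\]

{\rm(iii)} If $x$ is in \eqref{tab} and $p\nmid e$, then
\[
K(x)\equiv\frac23\nu\leg{1-4x}pB_{p-2,e}-2\mu B_{p-2,d}\pmod p.
\]
\end{theorem}

For the proof, keep the notation \eqref{uw} and set
\[
t=u^2,\qquad\alpha=\frac{w^2}{1+w^2},\qquad\beta=\frac1{1+w^2}.
\]
Then $\alpha+\beta=1$, $\alpha\beta=t$, $\beta-\alpha=\delta$ and $\sum_{k\ge0}c_kt^k=1/\delta$. Consider the following power series in $w$:
\[
\cC_s=\sum_{k\ge1}\frac{c_kt^k}{k^s},\qquad\cM=\sum_{0<j<k}\frac{c_jt^k}{jk^2},\qquad\cK=\sum_{0<j\le k}\frac{c_ju^{2k+1}}{j(2k+1)}.
\]
They are iterated integrals. So they extend to Coleman functions with singularities at $0$, $\infty$ and the roots of $h=(1+w^2)(1-w^6)$. These points are distinct modulo $p$.

\begin{lemma}\label{L41}
Put $\tau=\log t$ and $Z=\cL(\alpha)-\cL(\beta)+\cL(1)$. Then $\cC_1=-2\log\beta$, and
\begin{gather*}
\cC_2=2D(\alpha)-\tau\log\beta,\qquad\cC_3=2Z+\tau\cC_2+\tfrac23\tau^2\log\beta,\qquad\cK=\cC_1\chi_1(u)+2\chi_2(u)+\cN,\\
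\cM=2\cL(t)-\frac43Z-\frac23\Big(\cL\Big(-\frac{\alpha^2}\beta\Big)-\cL\Big(-\frac{\beta^2}\alpha\Big)\Big)+\tau\Big(\frac{d\cM}{d\tau}-\frac23\log\beta\log(1-t)\Big).
\end{gather*}
\end{lemma}

\begin{proof}
Both sides of each formula tend to $0$ as $w\to0$ in $\Q_p$, so it suffices to compare differentials. Write $\ell=\log(1-t)$. The series give $d\cC_1=(1/\delta-1)d\tau$, whence $\cC_1=-2\log\beta=2\log(w/u)$. They also give
\[
d\cC_s=\cC_{s-1}d\tau,\qquad d\cK=\cC_1\,d\chi_1(u),\qquad d\Big(\frac{d\cM}{d\tau}\Big)=2\log\beta\,d\ell.
\]
By \eqref{dL}, $dD(\alpha)=\frac12(\tau\,d\log\beta-\log\beta\,d\tau)$ and $dZ=-\frac23\tau\,dD(\alpha)$. The formulas for $\cC_2$, $\cC_3$ and $\cK$ follow.

For $\cM$, put $\Omega(Q)=\frac16\ell\,dQ-\frac13Q\,d\ell$. Using \eqref{dL} and $\alpha^2+\beta=\beta^2+\alpha=1-t$, we find
\[
d\cL(t)=\Omega(\tau^2),\qquad d\cL(-\alpha^2/\beta)-d\cL(-\beta^2/\alpha)=3\Omega\big(\tau\log(\alpha/\beta)\big)-2\,dZ.
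\]
So the first three terms in the formula for $\cM$ have total differential $4\Omega(\tau\log\beta)$. The last term has differential $d\cM-4\Omega(\tau\log\beta)$.
\end{proof}

Let $\cR\subset\Z_p[[w]]$ be the weak completion of $\Z_p[w,1/h]$. It consists of the sums $\sum_{m\ge0}p^mQ_m(w,1/h)$, where the $Q_m$ are polynomials over $\Z_p$ of degree $O(m+1)$. We have $\cR\cap p\Z_p[[w]]=p\cR$, and $\delta$ and $1\pm u$ are units of $\cR$. Define a lift $\sigma$ of Frobenius by
\[
\delta^\sigma=\sqrt{1-4t^p}\in\delta^p+p\cR,\qquad w^\sigma=\frac{2u^p}{1+\delta^\sigma}\in w^p(1+p\cR).
\]
Then $u^\sigma=u^p$.

\begin{lemma}\label{L42}
The following congruences hold modulo $p\cR$:
\begin{align}
\cC_3-p^{-3}\cC_3^\sigma&\equiv\frac{C_3(t)-\frac23B}{\delta^\sigma}+\frac23B,\label{F1}\\
\cM-p^{-3}\cM^\sigma-\frac1pl_2(t)\cC_1^\sigma+2l_3(t)\Big(\frac1{\delta^\sigma}-1\Big)&\equiv\frac{\frac49B-M(t)}{\delta^\sigma}-\frac49B,\label{F2}\\
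\cK-p^{-2}\cK^\sigma-\frac1p\chi_1^*(u)\cC_1^\sigma+2\chi_2^*(u)\Big(\frac1{\delta^\sigma}-1\Big)&\equiv-\frac{uK(t)}{\delta^\sigma}.\label{F3}
\end{align}
Consequently they hold modulo $p$ at every $w\in\cO$ with $wh(w)\in\cO^\times$.
\end{lemma}

\begin{proof}
For $F(a)\in\cA$ put $[F]=\sum_{a\ge0}c_aF(a)t^{pa}$. The series $\delta^\sigma[a^m]$ is an integer polynomial of degree $m$ in $1/(1-4t^p)$. Hence $[F]\in\cR$, and $[1]=1/\delta^\sigma$. Since $c_{pa+i}=c_a\gamma(0,a)(pa+i)^2S_i(0,a)$, for $s=2,3$ we have
\begin{equation}\label{Cs}
\cC_s-p^{-s}\cC_s^\sigma=\Big[\frac{\gamma(0,a)-1}{(pa)^s}\Big]-\gamma_s+\sum_{i=1}^{p-1}t^i\big[\gamma(0,a)(pa+i)^{2-s}S_i(0,a)\big].
\end{equation}
Here $\gamma_s$ is the constant term of $(\gamma(0,a)-1)/(pa)^s$. We have $\gamma_2=0$, and for $s=3$ this series is congruent to $-\frac23B$ modulo $p$. This proves \eqref{F1}.

Next put
\[
e_k=\sum_{0<j<k}\frac{c_j}j-\frac1p\sum_{0<pj<k}\frac{c_j}j,\qquad f_1=\sum_{k\ge0}\frac{e_{k+1}}{2k+1}u^{2k+1},\qquad f_2=\sum_{k\ge1}\frac{e_k}{k^2}t^k.
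\]
By Corollary \ref{cor}(ii), $e_{pa}=(pa)^2c_a\kappa(a)$. Hence, for $1\le r\le p$,
\[
e_{pa+r}=c_a\Big(p^2(a+1)(4a+2)\kappa(a+1)-\gamma(0,a)\sum_{r\le i<p}(pa+i)S_i(0,a)\Big).
\]
Every term in the large parentheses is divisible in $\cA$ by $2pa+2r-1$, and for the first term the quotient is still divisible by $p$. So $f_1,f_2\in\cR$, and they are congruent to the right sides of \eqref{F3} and \eqref{F2} respectively.

On the other hand, $\cM-f_2=\frac1p\sum_{j\ge1}\frac{c_j}j\sum_{k>pj}t^k/k^2$. Separate the terms with $p\mid k$, and apply \eqref{tail} to the others. Treating $\cK-f_1$ in the same way, we get
\begin{align*}
\cM-f_2&=p^{-3}\cM^\sigma+\frac1p\sum_{m\ge0}\binom{-2}mp^ml_{m+2}(t)\sum_{j\ge1}c_jj^{m-1}t^{pj},\\
\cK-f_1&=p^{-2}\cK^\sigma+\frac1p\sum_{m\ge0}(-2p)^m\chi^*_{m+1}(u)\sum_{j\ge1}c_jj^{m-1}t^{pj}.
\end{align*}
By \eqref{lr}, $l_r(t)$ and $\chi_r^*(u)$ lie in $\cR$, with degree bounds independent of $r$. So in each line the terms with $m\ge2$ add up to an element of $p\cR$. The terms with $m=0,1$ give \eqref{F2} and \eqref{F3}.

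Each congruence is an identity between Coleman functions in the residue disc of $w=0$, with an error term in $p\cR$. The last assertion follows from the identity principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(i) Let $p>5$. The points with $t=-1$ satisfy $wh(w)\in\cO^\times$, and $\sigma$ maps them to points with $t=-1$. At such a point $\tau=0$, $-\alpha^2/\beta=\alpha^3$ and $-\beta^2/\alpha=\beta^3$. Lemmas \ref{L31} and \ref{L41} give
\[
\cC_2=0,\qquad\cC_3=2\cL(1)-\frac{2\Lambda}\delta,\qquad\cM=2\cL(-1)-\frac43\cL(1)+\frac{11\Lambda}{6\delta}.
\]
Evaluate \eqref{F1} and \eqref{F2} at $w$ and at $1/w$, and subtract. The substitution changes the signs of $\delta$ and $\delta^\sigma$. Since $l_2(-1)=0$ and $p^3\mid\Lambda$, we obtain
\[
C_3(-1)-\frac23B\equiv2p^{-3}\Lambda,\qquad\frac49B-M(-1)\equiv-\frac{11}6p^{-3}\Lambda+2l_3(-1)\pmod p.
\]
By Lemmas \ref{L31} and \ref{L33}(i), these are the first two congruences.

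For $J$ we use a terminating analogue of Markov's series for $\zeta(3)$:
\begin{equation}\label{Mar}
\sum_{k=0}^n(-1)^k(5k^2-6nk+2n^2)\binom nk^4c_k=0.
\end{equation}
To prove it, let $f(n,k)$ be the summand and put $\tilde f(n,k)=(-1)^{k-1}k(2n-k)\binom{n-1}{k-1}^4c_k$. The equation $f(n,k)-f(n-1,k)=\tilde f(n,k+1)-\tilde f(n,k)$ reduces to the polynomial identity
\[
n^4(5k^2-6nk+2n^2)=(n-k)^4(k^2+2nk+2n^2)+k^5(2n-k).
\]
Thus \eqref{Mar} follows by induction on $n$.

Take $n=p$ in \eqref{Mar}. We have $c_p\equiv2-\frac43p^3B\pmod{p^4}$, and $\binom pk^4\equiv p^4(1-4pH_{k-1})/k^4\pmod{p^6}$ for $0<k<p$. Therefore
\[
\tfrac43pB+5C_2(-1)-6pC_3(-1)-20pJ\equiv0\pmod{p^2}.
\]
By \eqref{Tau}, $J\equiv-\frac3{10}C_3(-1)\pmod p$, as required.

(ii) Put $\rho(a)=U(0,a)/a^2\in\cA$. The operator $\Delta\psi=(4a+2)\psi(a+1)+a\psi(a)$ sends $a^m$ to a polynomial with leading term $5a^{m+1}$. As in the proof of Theorem \ref{key}, we can write $\rho=\lambda-\Delta\psi$ with $\psi\in\cA$ and $\lambda\in\Z_p$. Shifting the index gives $[\Delta\psi]=(1+t^p)[(4a+2)\psi(a+1)]$, which vanishes at $t=-1$. So at such a point \eqref{Cs} with $s=2$ becomes
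\[
0=p^2(\cC_2-p^{-2}\cC_2^\sigma)=[\rho]=\lambda/\delta^\sigma.
\]
Hence $\lambda=0$. The coefficients of $a^2,a^3,\ldots$ in $\rho$ are divisible by $p^4$, so $\psi$ is constant modulo $p^4$. Finally $-2\psi(1)=\rho(0)=p^2C_2(-1)$, and \eqref{Tau} determines the constant.

(iii) Choose $w$ with $t=x$. Since $p\nmid6e$, we have $wh(w)\in\cO^\times$. Put $\Phi=\cN+2\chi_2(u)/\delta$. Insert the formula for $\cK$ and $\chi_r^*(u)=\chi_r(u)-p^{-r}\chi_r(u)^\sigma$ into \eqref{F3}. The left side becomes
\[
\cK-\frac1p\chi_1(u)\cC_1^\sigma+2\chi_2(u)\Big(\frac1{\delta^\sigma}-1\Big)-p^{-2}\Phi^\sigma.
\]
By (A), the first three terms vanish modulo $p$ at $w$. So $uK(x)/\delta^\sigma\equiv p^{-2}\Phi(w^\sigma)\pmod p$.

Let $w'$ be the image of $w$ under the Frobenius automorphism of $\cO$. Then $w'\equiv w^\sigma\pmod p$ and $u(w')=\ve u(w)$, where $\ve=(\frac xp)$. Since $d\Phi=2\chi_2(u)\,d(1/\delta)$, facts (A) and (B) give $\Phi(w^\sigma)\equiv\Phi(w')\pmod{p^3}$. Applying Lemma \ref{L32} at $w'$, we find
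\[
K(x)\equiv\ve p^{-2}\Big(\frac\delta u\Phi\Big)(w')=\ve p^{-2}\Big(4\mu L_2(d)-\frac43\nu L_2(e)\Big)\pmod p.
\]
It remains to use \eqref{LB}, together with $(\frac dp)=\ve$ and $(\frac ep)=\ve(\frac{1-4x}p)$.
\end{proof}

\section{Proofs of Theorems 1.1 and 1.2}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $N=pn$. For $F\in\cA$ write $\langle F\rangle=\sum_{a=0}^nx^ab_a(n)F(n,a)$. Then
\begin{equation}\label{mom}
\langle1\rangle=g_n(x),\qquad\langle a\rangle=n\hat g_n(x),\qquad\langle(n-a)^2\rangle=n^2g_{n-1}(x).
\end{equation}
Since $n\mid a\binom na$, every term of $\langle F\rangle$ is divisible by $n$ if $F\in I$, and by $n^2$ if $F\in I^2$. Since $T_n(n)=0$, any sequence $(y_a)$ satisfies
\begin{equation}\label{Abel}
\sum_{a=0}^{n-1}T_a(n)(y_{a+1}-y_a)=-\sum_{a=0}^n(2n-3a)b_a(n)y_a.
\end{equation}

(i) Let $p>5$ and $x=-1$. We begin with \eqref{b3}. Lemma \ref{L22} gives $s_N-s_n=\langle U\rangle$. With $\psi$ as in Theorem \ref{T4}(ii), put
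\[
F=U+(n-a)^2(4a+2)\psi(a+1)+a^3\psi(a).
\]
The added terms telescope by \eqref{rec}, so $\langle F\rangle=\langle U\rangle$. We have $F(0,a)=0$. The part of $F$ of degree at most $2$ is a constant multiple of $(n-a)^2$, and therefore vanishes. Hence $F\in nI^2$.

The coefficient of $n$ in $\sum_i(-1)^iS_i$ is $-2pJ$. So, for some $c\in\Z_p$,
\[
F\equiv p^3\Big(-\frac23Ba(n^2-na+a^2)+\frac2{15}Ba^3+(n-a)^2(ca-2Jn)\Big)\pmod{p^4\cA}.
\]
The condition $F(0,a)=0$ forces $c\equiv\frac8{15}B\pmod p$. Inserting the value of $J$ from Theorem \ref{T4}(i), we get
\[
F\in p^3n\Big(\frac2{15}B(3n^2-7na)-\frac1{30}V_p(n-a)^2\Big)+p^4nI^2.
\]
By \eqref{mom}, this proves \eqref{b3}.

For $j=1,2$ put
\[
W_j=\sum_{k=1}^N\frac{s_k}{k^j}-\frac1{p^j}\sum_{k=1}^n\frac{s_k}{k^j}.
\]
We compute $W_2$ modulo $pN$ from \eqref{i2}. By Theorem \ref{key}, the terms with $k=pa$, together with the subtracted sum, give $p^{-3}\sum_{a\ge1}(-1)^ab_a(n)\theta(n,a)$. By \eqref{harm}, the harmonic numbers supply the missing term $a=0$. For $k=pa+r$ with $0<r<p$, we have $T_{k-1}(N)\equiv pT_a(n)\pmod{N^2}$ by \eqref{block}, and $n\mid T_a(n)$. By Lemma \ref{L33}(i), these terms contribute
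\[
-\frac12pB\sum_{a=0}^{n-1}(-1)^aT_a(n)=-\frac14pB\langle2n-3a\rangle.
\]
Therefore
\[
W_2\equiv pB\Big\langle\frac23(n-2a)-\frac14(2n-3a)\Big\rangle=\frac{NB}{12}(2s_n-7\hat s_n)\pmod{pN}.
\]
Subtracting $(s_N-s_n)/N^2$ and using \eqref{b3}, we obtain \eqref{b2}.

Now we compute $W_1$ modulo $pN^2$ from \eqref{i1}. As before, the harmonic numbers, the terms with $p\mid k$ and the subtracted sum combine to give
\[
\Big\langle\frac{\gamma-1}{2pa}+\frac{a\theta}{2p^2}\Big\rangle\equiv-\frac13p^2B\langle n^2-2na+3a^2\rangle.
\]
By Lemma \ref{L22}, the terms $(-1)^kb_k(N)/(2k)$ with $p\nmid k$ give $\frac12N^2C_3(-1)s_{n-1}$. For the terms $(-1)^kT_{k-1}(N)/(2k^2)$ with $p\nmid k$, use \eqref{block}, and then apply \eqref{Abel} to the sums in Lemma \ref{L33}(i). These terms give
\[
\frac32N^2M(-1)s_{n-1}+\frac14p^2B\langle2na-3a^2\rangle.
\]
By Theorem \ref{T4}(i), $\frac12C_3(-1)+\frac32M(-1)\equiv\frac74B-\frac5{48}V_p\pmod p$. Adding the three contributions and using \eqref{mom}, we find
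\[
\frac{W_1}{N^2}\equiv\frac B{12}(17s_n-28\hat s_n)-\frac5{48}V_ps_{n-1}\pmod p.
\]
Subtracting \eqref{b3} gives \eqref{b1}.

(ii) Let $\Xi_a$ be as in Lemma \ref{L33}(ii), with $\Xi_0=0$. By \eqref{i0} and \eqref{block},
\[
N^2G(x)\equiv\frac p2\sum_{a=0}^{n-1}T_a(n)(\Xi_{a+1}-\Xi_a)+\frac32N^2K(x)g_{n-1}(x)\pmod{pN^2}.
\]
Apply \eqref{Abel} and Lemma \ref{L33}(ii). For $x=1$ we get $G(1)\equiv\frac32K(1)g_{n-1}\pmod p$, and the case $n=1$ together with \eqref{MaoSun} determines $\frac32K(1)$. For $x$ in \eqref{tab} we get
\[
G(x)\equiv-\mu B_{p-2,d}\frac{\langle2na-3a^2\rangle}{n^2}+\frac32K(x)g_{n-1}(x)\pmod p.
\]
In particular $G(x)\in\Z_p$. If $p\nmid e$, insert Theorem \ref{T4}(iii) and note that $2na-3a^2+3(n-a)^2=3n^2-4na$. By \eqref{mom}, this gives \eqref{b4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $n=1$ in Theorem \ref{T2}. We have $g_0(x)=1$, $g_1(x)=1+2x$ and $\hat g_1(x)=2x$. Also
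\[
B_{p-2,-4}=-\frac{p-2}2E_{p-3}\equiv E_{p-3},\qquad B_{p-2,-3}=2\cdot3^{p-3}B_{p-2}\Big(\frac13\Big)\equiv\frac29B_{p-2}\Big(\frac13\Big)\pmod p.
\]
The five congruences follow from \eqref{b1}, \eqref{b2} and \eqref{b4}.
\end{proof}

\end{document}
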